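\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
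\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\LCU}{\mathsf{LCU}}
\newcommand{\tv}[1]{[\![#1]\!]}

\title{The positions of the splitting and reaping numbers in Cicho\'n's maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where $\fs$ and $\fr$ can be placed in the original order of Cicho\'n's maximum. All regular values that respect the classical inequalities and make the intervals $[\fs,\fr]$ and $[\fb,\fd]$ nested can be forced, together with prescribed values of $\fm(k\text{-Knaster})$, $\fp$ and $\fh$. No other regular values are possible below $\aleph_\omega$, or in cofinality preserving generic extensions of $L$. When $\fb\le\fs$ and $\fr\le\fd$ we can take $k=1$. This gives a model with 15 different values, among them $\fm>\aleph_1$.
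\end{abstract}

\maketitle

\section{Introduction}

\emph{Cicho\'n's maximum} says that the ten non-dependent entries of Cicho\'n's diagram are pairwise different. It was forced in \cite{GKS} from large cardinals, and in \cite{GKMS2} without them, in the order
\begin{equation}\tag{A}\label{A}
\aleph_1<\add(\cN)<\cov(\cN)<\fb<\non(\cM)<\cov(\cM)<\fd<\non(\cN)<\cof(\cN)<\fc.
\end{equation}
We study the places that the splitting number $\fs$ and the reaping number $\fr$ can take in this order.

Our notation for cardinal characteristics is that of \cite{Blass}. For $2\le k<\omega$, let $\fm_k$ be the Martin number of the $k$-Knaster posets, that is, of those in which every uncountable set has an uncountable $k$-linked subset. Let $\fm_1=\fm$ and $\fm_\omega$ be the Martin numbers of the ccc posets and of the posets of precaliber $\aleph_1$, and put $\fm_0=\aleph_1$.

\begin{fact}[{\cite{Blass}, \cite[Lemma 4.2]{GKMS1}}]\label{basic}
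We have $\fh\le\fs\le\non(\cM)$, $\cov(\cM)\le\fr\le\fc$, and $\fm_1\le\fm_2\le\dots\le\fm_\omega\le\fp\le\fh\le\fg$. If $\fm_k>\aleph_1$, then $\fm_k=\fm_\omega$.
\end{fact}

So if $\fh<\add(\cN)$, there are four gaps in \eqref{A} for $\fs$ and four for $\fr$. Goldstern, Kellner, Mej\'ia and Shelah realized three of the sixteen combinations.

\begin{theorem}[\cite{GKMS3}]\label{old}
Assume GCH and $2\le k<\omega$. Some cofinality preserving poset forces \eqref{A} and $\aleph_1=\fm_{k-1}<\fm_k<\fp<\fh<\add(\cN)$, with $\fs$ in any prescribed gap between $\fh$ and $\fb$, and with $\fr$ in the dual gap.
\end{theorem}

They asked whether $\fm>\aleph_1$ can be obtained, and whether $\fb<\fs<\non(\cM)<\cov(\cM)$ is consistent \cite[Questions 3 and 4]{GKMS3}. Later extensions of Cicho\'n's maximum, such as \cite{CRS,CGMY}, add other characteristics. We return to $\fs$ and $\fr$ and find their whole range.

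\begin{mainthm}
Assume GCH and $1\le k<\omega$. Let
\[\aleph_1<\mu_\fm\le\mu_\fp\le\mu_0\le\mu_1\le\dots\le\mu_9\]
be cardinals, all regular except possibly $\mu_9$, with $\cof(\mu_9)\ge\mu_0$. Let $\mu_\fs$ and $\mu_\fr$ be regular, and assume one of the following:
\begin{enumerate}[\rm(I)]
\item $\mu_0\le\mu_\fs\le\mu_3$, \ $\mu_6\le\mu_\fr\le\mu_9$, and $k\ge2$;
\item $\mu_3\le\mu_\fs\le\mu_4$ and $\mu_5\le\mu_\fr\le\mu_6$.
\end{enumerate}
Then there is a cofinality preserving poset forcing:
\begin{enumerate}[\rm(a)]
\item $\add(\cN)=\mu_1$, $\cov(\cN)=\mu_2$, $\fb=\mu_3$, $\non(\cM)=\mu_4$, $\cov(\cM)=\mu_5$, $\fd=\mu_6$, $\non(\cN)=\mu_7$, $\cof(\cN)=\mu_8$ and $\fc=\mu_9$;
\item $\fm_{k-1}=\aleph_1$, $\fm_k=\fm_\omega=\mu_\fm$, $\fp=\mu_\fp$ and $\fh=\fg=\mu_0$;
\item $\fs=\mu_\fs$ and $\fr=\mu_\fr$.
\end{enumerate}
\end{mainthm}

Case (I) gives nine of the sixteen combinations, since $\fs$ and $\fr$ are now chosen independently. Case (II) gives a tenth, and it allows $k=1$. In particular, the following is consistent:
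\begin{multline*}
\aleph_1<\fm<\fp<\fh<\add(\cN)<\cov(\cN)<\fb<\fs<\non(\cM)\\
<\cov(\cM)<\fr<\fd<\non(\cN)<\cof(\cN)<\fc.
\end{multline*}

The remaining six combinations are not missed by accident. Three are refuted in ZFC, and the other three under a mild assumption (Proposition \ref{zfc}). This yields:

\begin{corollary}\label{optimal}
Suppose that {\rm(a)--(c)} hold, with $\mu_\fs$ and $\mu_\fr$ regular. If $\mu_\fr<\aleph_\omega$, or if the universe is a cofinality preserving generic extension of $L$, then $\mu_\fs$ and $\mu_\fr$ satisfy the inequalities in {\rm(I)} or those in {\rm(II)}.
\end{corollary}

Two things are not achieved here. We do not get $k=1$ together with $\fs<\fb$, so Question 3 of \cite{GKMS3} stays open for the positions of Theorem \ref{old}. And we treat only the order \eqref{A}, while Theorem \ref{old} is also proved in \cite{GKMS3} for the order of \cite{KST}.

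The proof uses two preservation methods. For Case (I), we let a group flip tails of Cohen reals. Symmetry was used to preserve splitting families in \cite{GKMS3}, after earlier results in \cite{BD,JS}. Our version needs no graphs, and it works in a direction of its own, which is what frees $\fr$ from $\fs$.

For Case (II), we have to add unsplit reals over parts of the model without bounding certain Cohen reals. For Mathias--Prikry forcing with a full ultrafilter, this was done by Blass and Shelah \cite{BS}; see also \cite{BF}. For partial eventually different forcing, the tool is the ultrafilter limits of \cite{GMS}. We combine these two ideas in \emph{retraction systems}. Two different kinds of Mathias--Prikry forcing are used, one for $\fb<\fs$ and one for $\fr<\fd$, and the main difficulty is to make them coexist.

The overall strategy is that of \cite{GKMS2,GKMS1,GKMS3}: we first separate large values on the left side, and then intersect the forcing with elementary submodels.

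\subsection*{Annotated contents}\ \smallskip

\noindent\textbf{\S\ref{sec:zfc}} We prove the restrictions behind Corollary \ref{optimal}.

\noindent\textbf{\S\ref{sec:pre}} We recall $\LCU$ and prove two lemmas on Boolean algebras.

\noindent\textbf{\S\ref{sec:sys}} We define retraction systems and extend them along iterations.

\noindent\textbf{\S\ref{sec:flip}} We preserve splitting families by flips.

\noindent\textbf{\S\ref{sec:left}} We build the iteration for the left side.

\noindent\textbf{\S\ref{sec:15}} We pass to a subforcing and prove the Main Theorem.

\noindent\textbf{\S\ref{sec:disc}} We list what remains open.

\section{Restrictions in ZFC}\label{sec:zfc}

The next argument is of the kind used by Nyikos and in \cite{BM,BrS} to study pseudo-P-points and $\pi$-characters. We do not claim that the statement is new.

\begin{proposition}\label{zfc}
\begin{enumerate}[\rm(a)]
\item If $\fb<\fs$, then $\fr\le\fd$.
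\item If $\fs<\fb$, then $\fd\le\cof([\fr]^{\le\fs})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g,h$ range over strictly increasing functions. Given $h$, put $p_0=0$ and $p_{n+1}=h(p_n)+1$, and let
\[c^h=\bigcup_{n\in c}[p_n,p_{n+1})\quad(c\subseteq\omega),\qquad L(h,g)=\{n:g(p_n)<p_{n+1}\}.\]
If $L(h,g)$ is finite, then for large $n$ and $l\in[p_n,p_{n+1})$ we have $h(l)<p_{n+2}\le g(g(l))$. For infinite $y\subseteq\omega$ let $e_y(l)=\min(y\smallsetminus l)$. If $e_y\le^*g$, then $y$ meets $[p_n,p_{n+1})$ for almost all $n\in L(h,g)$. Hence:
\begin{itemize}
\item[$(*)$] If $c^h$ does not split $y$, $e_y\le^*g$ and $h\not\le^*g\circ g$, then $L(h,g)$ is infinite and is not split by $c$.
\end{itemize}

(a) Let $H$ be unbounded of size $\fb$, and $D$ dominating of size $\fd$. Given $c$, choose $y$ that is split by no $c^h$ with $h\in H$. Then choose $g\in D$ with $e_y\le^*g$, and $h\in H$ with $h\not\le^*g\circ g$. By $(*)$, the infinite sets $L(h,g)$ with $h\in H$ and $g\in D$ witness $\fr\le\fd$.

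(b) Let $S$ and $R$ witness $\fs$ and $\fr$. For each $Y$ in a cofinal subfamily of $[R]^{\le\fs}$, choose $g_Y$ dominating $\{e_y:y\in Y\}$. Given $h$, choose for each $c\in S$ some $y_c\in R$ not split by $c^h$, and a $Y$ containing all $y_c$. Since $S$ is splitting, $(*)$ gives $h\le^*g_Y\circ g_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
By Fact \ref{basic} and Proposition \ref{zfc}, it is enough to see that $\cof([\fr]^{\le\fs})=\fr$ when $\fs<\fb$. This is a theorem of ZFC for $\fs<\fr<\aleph_\omega$. In the other case it follows from Jensen's covering theorem and GCH in $L$.
\end{proof}

\section{Cardinal characteristics and Boolean algebras}\label{sec:pre}

We force with complete Boolean algebras, and $\B*Q$ denotes the completion of a two step iteration. A name for a subset of $\omega$ is a sequence $A\in\B^\omega$, and other reals are coded by such names. Homomorphisms act on names coordinatewise. \emph{Homomorphisms are not assumed to be complete.} A \emph{retraction} of $\B$ onto a subalgebra $\A$ is a homomorphism $\B\to\A$ that is the identity on $\A$.

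For $i=1,2,3,4,\mathrm{sp}$, let $(\fb_i,\fd_i)$ be, in this order,
\[(\add(\cN),\cof(\cN)),\quad(\cov(\cN),\non(\cN)),\quad(\fb,\fd),\quad(\non(\cM),\cov(\cM)),\quad(\fs,\fr).\]
Each pair consists of the unbounding and dominating numbers of a Borel relation $\sqsubset_i$. Let $R_1,\dots,R_4$ be the Borel relations of \cite[Def.~1.2]{GKS}; thus $R_3$ is $\le^*$, and $R_4$ is ``eventually different''. Let $x\mathrel{R_{\rm sp}}y$ mean that $x$ does not split $y$.

\begin{definition}[\cite{GKS}]
For regular $\kappa$, $\LCU_i(\B,\kappa)$ says that there are names $x_\eta$ $(\eta<\kappa)$ such that, for every name $y$ and all large enough $\eta<\kappa$, $\Vdash\neg(x_\eta\mathrel{R_i}y)$.
\end{definition}

For ccc $\B$ and uncountable $\kappa$, this implies $\Vdash\fb_i\le\kappa\le\fd_i$. We use the following result of Judah--Shelah, Brendle and Kamburelis.

\begin{fact}[{\cite[\S1.1]{GKS}}]\label{good}
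Let $i\in\{1,2,4\}$, and let $\kappa\le\kappa'$ be regular uncountable. Suppose that $\B$ adds $\kappa'$ Cohen reals and continues with a finite support (FS) ccc iteration. Suppose that each iterand has size ${<}\kappa$, or is $\sigma$-centered (if $i\le2$), or is a subalgebra of the random algebra (if $i=1$). Then $\LCU_i(\B,\kappa)$ holds.
\end{fact}

A \emph{lower homomorphism} is a map between Boolean algebras that preserves $0$, $1$ and finite meets. The next lemma imitates the passage from a lower density to a lifting.

\begin{lemma}\label{lift}
Let $(\D_\xi)_{\xi\le\delta}$ and $(\E_\xi)_{\xi\le\delta}$ be increasing sequences of complete subalgebras of $\D_\delta$ and $\E_\delta$. Let $L:\D_\delta\to\E_\delta$ be a lower homomorphism with $L[\D_\xi]\subseteq\E_\xi$ for all $\xi$. Then there is a homomorphism $h\ge L$ with $h[\D_\xi]\subseteq\E_\xi$ for all $\xi$.
\end{lemma}

\begin{proof}
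Suppose that $h$ is defined on $\bigcup_{\zeta<\xi}\D_\zeta$. Let $b\in\D_\zeta$ with $\zeta<\xi$, and $v\in\D_\xi$ with $b\wedge v=0$. The least $v^*\in\D_\zeta$ above $v$ is disjoint from $b$, and $L(v)\le L(v^*)\le h(v^*)$. So $h(b)\wedge L(v)=0$. Therefore $\E_\xi$ forces that
\[\{b:h(b)\in G\}\cup\{v\in\D_\xi:L(v)\in G\}\]
extends to an ultrafilter $\dot W$ on the ground model algebra $\D_\xi$. Put $h(v)=\tv{v\in\dot W}$ for $v\in\D_\xi$. This extends the previous $h$.
\end{proof}

We call $h$ a \emph{lift} of $L$. It agrees with $L$ on every subalgebra on which $L$ is a homomorphism.

Given $D\subseteq\B\smallsetminus\{0\}$, call $v\in D$ a \emph{reduction} of $u\in\B$ if every $d\in D$ compatible with $v$ is compatible with $u$.

\begin{lemma}\label{red}
Suppose that densely many $u\in\B$ have a reduction in $D$. Then the joins of subsets of $D$ form a complete subalgebra $\A$. If $v$ is a reduction of $u$ and $u\le a\in\A$, then $v\le a$.
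\end{lemma}

\begin{proof}
Let $X\subseteq D$ and $Y=\{d\in D:d\wedge\bigvee X=0\}$. If $u$ is disjoint from $\bigvee X$ and has a reduction $v$, then $v\in Y$, and $v$ is compatible with $u$. Hence $\bigvee Y=\neg\bigvee X$. For the last claim, take $X$ with $\bigvee X=\neg a$.
\end{proof}

\section{Preserving unbounded families with retraction systems}\label{sec:sys}

Fix an uncountable cardinal $\nu$, and let $J=[\nu]^{<\omega}\smallsetminus\{\emptyset\}$. The forcing algebras in this section are ccc. For regular $\kappa>\nu$, a \emph{$\kappa$-chain} on $\B$ is an increasing $\kappa$-sequence of complete subalgebras with union $\B$.

\subsection{Systems}

\begin{definition}
Let $I=\kappa\times J$, and write $i=(\zeta_i,F_i)$ for $i\in I$. A \emph{$\kappa$-system} on $\B$ consists of
\begin{itemize}
\item a $\kappa$-chain $(\B^\eta)_{\eta<\kappa}$, and a second chain $(\B[\xi])_\xi$, possibly of another length, called the \emph{side chain};
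\item retractions $\rho_i$ of $\B$ onto $\B^{\zeta_i}$, for $i\in I$;
\item homomorphisms $\Lambda_\eta:(\B^\eta)^I\to\B^\eta$, for $0<\eta<\kappa$.
\end{itemize}
We write $\Lambda_\eta\,x_i$ for $\Lambda_\eta((x_i)_{i\in I})$, and we require:
\begin{enumerate}[(S1)]
\item $\Lambda_\eta$ sends the constant sequence $b$ to $b$. For $\zeta<\eta$ and $\alpha<\nu$, it sends the characteristic function of $\{i:\zeta\le\zeta_i<\eta,\ \alpha\in F_i\}$ to $1$.
\item $\Lambda_\eta\,\rho_i(b)=b$ for all $b\in\B^\eta$.
\item $\rho_i$ maps $\B[\xi]$ into $\B[\xi]$, and $\Lambda_\eta$ maps sequences from $\B^\eta\cap\B[\xi]$ into $\B[\xi]$.
\end{enumerate}
A system on a larger algebra \emph{extends} this one if each of its subalgebras and maps contains the corresponding old one.
\end{definition}

One can think of $\Lambda_\eta$ as a limit along a name for an ultrafilter on $I$. Then (S2) says that the retractions to lower levels converge to the identity. ``Almost all $i$'' refers to a set whose characteristic function has $\Lambda_\eta$-value $1$.

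For (S2) it suffices to check $\Lambda_\eta\,\rho_i(b)\ge b$ for densely many $b$, because the left side is a homomorphism in $b$. Condition (S3) is void for the constant side chain $\B[\xi]=\B$. The trivial algebra carries a system, with suitable ultrafilters on $I$ as the $\Lambda_\eta$. In an extension to $\B'$ we have $\B'^\eta\cap\B=\B^\eta$, since both are the set of fixed points in $\B$ of any $\rho_i$ with $\zeta_i=\eta$.

Here is what systems are for.

\begin{lemma}\label{lcu}
Fix a $\kappa$-system on $\B$ and $e\in2$. Suppose that for each $\eta<\kappa$ there is a $\B^{\eta+1}$-name $c_\eta$ of a Cohen real in $2^\omega$ such that
\begin{equation}\label{kill}
\text{if $\zeta_i=\eta$, then $\rho_i\tv{c_\eta(n)=e}=1$ for all but finitely many $n$.}
\end{equation}
Let $a_\eta=\{n:c_\eta(n)\ne e\}$. Then $\LCU_3(\B,\kappa)$ holds. Moreover, for every name $y$ of an infinite subset of $\omega$ and all large $\eta$, $\Vdash y\not\subseteq^*a_\eta$.
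\end{lemma}

\begin{proof}
By (S1) and (S2), every nonzero $b\in\B^{\eta+1}$ has $\rho_i(b)\ne0$ for some $i$ with $\zeta_i=\eta$. Every name $y$ of a real is a $\B^\eta$-name for all large $\eta$. Fix such an $\eta$ and an $i$ with $\zeta_i=\eta$.

Let $y$ name a function, and let $b=\tv{\forall n\ge n_0\ a_\eta\cap[n,y(n)]\ne\emptyset}$. For large $n$ and every $l$, apply $\rho_i$ to
\[b\wedge\tv{y(n)=l}\le\bigvee_{n\le n'\le l}\tv{n'\in a_\eta}.\]
This gives $\rho_i(b)\wedge\tv{y(n)=l}=0$, so $\rho_i(b)=0$. As $i$ was arbitrary, $b=0$. Thus the functions $n\mapsto\min(a_\eta\smallsetminus n)$ witness $\LCU_3$.

Similarly, if $y$ names an infinite set and $b=\tv{y\smallsetminus n_0\subseteq a_\eta}$, then $\rho_i(b)\wedge\tv{n\in y}=0$ for all large $n$. Again $\rho_i(b)=0$, and so $b=0$.
\end{proof}

\subsection{Stems}

Let $Q$ be a $\B$-name of a ccc poset, and $\B'=\B*Q$.

\begin{definition}
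\emph{Stems} for $Q$ are given by a ground model set $T$, names $Q_t$ $(t\in T)$ for nonempty downward directed subsets of $Q$, and a $\B'$-name $\cT$ for a filter base on $T$. We require that for each $q$ in the $Q$-generic filter, the set of $t$ such that $Q_t$ has an element below $q$ includes a member of $\cT$.

Regard $u\in\B'$ as a $\B$-name for a regular open subset of $Q$. For such $u$, and for $(b_t)_{t\in T}\in\B^T$, put
\[u_t=\tv{Q_t\cap u\ne\emptyset}\in\B,\qquad \lim_tb_t=\tv{\exists Z\in\cT\ \forall t\in Z\ \ b_t\in G}\in\B'.\]
\end{definition}

Both $u\mapsto u_t$ and $\lim_t$ are lower homomorphisms, and $b_t=b=\lim_tb$ for $b\in\B$. The requirement on $\cT$ gives $\lim_tu_t\ge u$. Applying this also to $\neg u$, we get
\begin{equation}\label{limu}
\lim_tu_t=u.
\end{equation}

\begin{example}\label{stems}
\begin{enumerate}[(1)]
\item If $Q$ names a preorder on a ground model set $T$, let $Q_t=\{t\}$. Let $\cT$ consist of the sets $\{t\in g:t\le q\}$ for $q\in g$, where $g$ is the generic filter.
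\item Let $\cA\subseteq\B^\omega$ contain $\omega$ and be closed under finite intersections, and let $\cF$ name a free filter. The conditions of the \emph{Mathias--Prikry forcing} $\M(\cA,\cF)$ are the pairs $(s,A)$, where $s\in2^{<\omega}$ and $A\in\cF$ is the value of a name in $\cA$. We put $(t,B)\le(s,A)$ if $s\subseteq t$, $B\subseteq A$ and $t^{-1}\{1\}\smallsetminus|s|\subseteq A$. This poset is $\sigma$-centered. Its generic real $m$ is the characteristic function of a pseudo-intersection of the sets $A$ that occur in conditions. Let $T=2^{<\omega}$, let $Q_t$ be the set of conditions $(t,A)$, and let $\cT$ consist of the tails of $\{m{\restriction}n:n<\omega\}$.
\item For Cohen forcing $2^{<\omega}$ and $e\in2$, let $Q_t=\{t^\frown e^n:n<\omega\}$, with $\cT$ as in (2).
\end{enumerate}
A product of two posets with stems has the product stems. If $|T|\le\nu$, we may assume $T=\nu$ by repeating stems.
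\end{example}

\begin{definition}
A chain $(\B'^\eta)$ on $\B'$ \emph{continues} a chain $(\B^\eta)$ \emph{from $\eta_0$} if $\B'^\eta=\B^\eta$ for $\eta<\eta_0$, and for $\eta\ge\eta_0$:
\begin{itemize}
\item[$(\alpha)$] $u\in\B'^\eta$ implies $u_t\in\B^\eta$ for all $t$;
\item[$(\beta)$] $\lim_tb_t\in\B'^\eta$ whenever all $b_t\in\B^\eta$.
\end{itemize}
\end{definition}

Say that $Q$ \emph{has level $\eta_0$} if $Q$ and the $Q_t$ are $\B^{\eta_0}$-names, and $\cT$ is a $\B^{\eta_0}*Q$-name. Then, by absoluteness, putting $\B'^\eta=\B^\eta*Q$ for $\eta\ge\eta_0$ continues the chain from $\eta_0$. We say that $Q$ is \emph{added at level $\eta_0$}.

\begin{lemma}\label{step}
Fix a system on $\B$. Suppose that its chain is continued to $\B'$ from $\eta_0$, and its side chain from some $\xi_0$.
\begin{enumerate}[\rm(a)]
\item If $\zeta_i\ge\eta_0$, then $\rho_i$ extends to a retraction $\rho'_i$ onto $\B'^{\zeta_i}$ that satisfies {\rm(S3)} and $\rho'_i(u)\ge\lim_t\rho_i(u_t)$.
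\item If $\eta\ge\eta_0$ and $\eta>0$, then $\Lambda_\eta$ extends to a homomorphism $\Lambda'_\eta$ that satisfies {\rm(S1)}, {\rm(S3)} and $\Lambda'_\eta\,x_i\ge\lim_t\Lambda_\eta\,(x_i)_t$.
\item If $Q$ is added at level $\eta_0$ and $\eta>\eta_0$, then {\rm(S2)} holds for any extensions $\rho'_i$, $\Lambda'_\eta$ with {\rm(S1)}. In particular, the system extends to $\B'$ when $Q$ is added at level $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bounds in (a) and (b) are lower homomorphisms that extend $\rho_i$ and $\Lambda_\eta$. By $(\alpha)$, $(\beta)$ and \eqref{limu}, the first maps into $\B'^{\zeta_i}$ and is the identity there, and the second maps into $\B'^\eta$ and sends the constant sequence $u$ to $u$.

Both satisfy (S3). For $\xi\ge\xi_0$ this follows from $(\alpha)$ and $(\beta)$ for the side chain. For $\xi<\xi_0$ it holds because they extend the old maps. Now apply Lemma \ref{lift} along the side chain, with the whole algebra added as its last member. (In (b) the domains are $(\B'^\eta\cap\B'[\xi])^I$.)

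For (c), the elements $b\wedge q$ with $b\in\B^\eta$ and $q\in\B'^{\eta_0}$ are dense in $\B'^\eta$. For almost all $i$ we have $\rho'_i(b\wedge q)=\rho_i(b)\wedge q$, and the $\Lambda'_\eta$-value of this sequence is $b\wedge q$.
\end{proof}

All lifts below are taken along the side chain, as in this proof.

\subsection{Iterands of bounded level}

If $Q$ has level $\eta_0>0$, the retractions to lower levels must replace the $Q$-generic by something else. We let each of them pick a stem generically. Let $C$ be the poset of finite partial functions $r$ on $J$ with $r(F)\in F$. It is an FS product of $\nu$ finite posets. We call its generic function $\tau$.

\begin{lemma}\label{bounded}
Fix a system on $\B$. Let $Q$ have level $\eta_0$ and stems indexed by $T=\nu$. Put $\B^+=\B*C$ and $\B'=\B^+*Q$, where $C$ is added at level $0$ and $Q$ at level $\eta_0$. Suppose that the side chain is continued to $\B^+$ and then to $\B'$, both times from the same $\xi_0$. Then the system extends to $\B'$ in such a way that
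\begin{equation}\label{choice}
\rho'_i(u)=1\quad\text{whenever $\zeta_i<\eta_0$ and $u_t=1$ for all $t\in F_i$.}
\end{equation}
\end{lemma}

\begin{proof}
Extend the system to $\B^+$ by Lemma \ref{step}, with maps $\rho_i^+$ and $\Lambda^+_\eta$. Lemma \ref{step} then gives $\rho'_i$ for $\zeta_i\ge\eta_0$, and $\Lambda'_\eta$ for $\eta>\eta_0$. For $\eta<\eta_0$ keep $\Lambda'_\eta=\Lambda^+_\eta$. So we may assume $\eta_0>0$.

For $\zeta_i<\eta_0$, put
\[L_i(u)=\bigvee_{t\in F_i}\tv{\tau(F_i)=t}\wedge\rho^+_i(u_t).\]
This is a lower homomorphism into $\B'^{\zeta_i}=(\B^+)^{\zeta_i}$ that extends $\rho_i^+$. It satisfies (S3): for $\xi\ge\xi_0$, use $(\alpha)$ and the fact that $C\subseteq\B^+[\xi]$. Let $\rho'_i$ be a lift. Then \eqref{choice} holds.

It remains to define $\Lambda'_{\eta_0}$. Write $\Lambda=\Lambda_{\eta_0}$. For $t\in T$ and a sequence $x$ from $(\B^+)^{\eta_0}$, put
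\[K_t(x)=\lim_{r}\ \Lambda\,(x_i)_{r\cup\{(F_i,t)\}},\]
using the stems $r\in C$ of Example \ref{stems}(1). For fixed $r$, almost all $i$ satisfy $t\in F_i$ and $F_i\notin\dom r$, by (S1). For the other $i$ we use the value $0$.

As in Lemma \ref{step}, $K_t$ is a lower homomorphism that extends $\Lambda$ and satisfies (S3). It sends the constant sequence $u$ to an element $\ge u$, hence to $u$. Let $\Lambda^t$ be a lift. It satisfies (S1) and (S3), and by Lemma \ref{step}(c) it satisfies (S2) for the $\rho^+_i$. By the definition of $K_t$,
\[\Lambda^t\,\tv{\tau(F_i)=t}=1.\]

Finally, for a sequence $x$ from $\B'^{\eta_0}$, put $K(x)=\lim_t\Lambda^t\,(x_i)_t$. This lower homomorphism extends $\Lambda$, as every $\Lambda^t$ does. It sends the constant sequence $u$ to $u$. It satisfies (S3): for $\xi\ge\xi_0$ by $(\alpha)$ and $(\beta)$, and for $\xi<\xi_0$ because then $\B'[\xi]=\B[\xi]$. Let $\Lambda'_{\eta_0}$ be a lift.

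For $u\in\B'^{\eta_0}$ and $\zeta_i<\eta_0$ we have $(\rho'_iu)_t\ge\tv{\tau(F_i)=t}\wedge\rho_i^+(u_t)$. So $\Lambda^t\,(\rho'_iu)_t\ge u_t$, and $\Lambda'_{\eta_0}\,\rho'_i(u)\ge\lim_tu_t=u$. This proves (S2).
\end{proof}

\subsection{Iterands of unbounded level}

For $\cA$ and $\cF$ as in Example \ref{stems}(2), write $\|A\|=\tv{A\in\cF}$.

\begin{definition}
The pair $(\cA,\cF)$ is \emph{adapted} to a system if $\cA$ is closed under all $\rho_i$, and for all $A\in\cA\cap(\B^\eta)^\omega$ we have $\|A\|\in\B^\eta$ and, if $\eta>0$,
\[\|A\|\le\Lambda_\eta\,\|\rho_iA\|.\]
\end{definition}

An adapted pair stays adapted when the system is extended. We have two sources of adapted pairs. For the first, identify $\omega$ with $\omega\times\omega$. Let $\cF_{\rm ed}$ be the filter of all $A$ such that, for some $v<\omega$, every column $\{n\}\times\omega$ with $n\ge v$ has at most $v$ points outside $A$.

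\begin{lemma}\label{adapted}
Fix a system on $\B$. Let $\cA$ contain $\omega$ and be closed under finite intersections and all $\rho_i$.
\begin{enumerate}[\rm(a)]
\item $(\cA,\cF_{\rm ed})$ is adapted.
\item If $\A=\B[\xi]$ and $\cA\subseteq\A^\omega$, then there is an $\A$-name $U$ of a free ultrafilter such that $(\cA,U)$ is adapted. (In $V^\B$ we identify $U$ with the filter it generates.)
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A\in(\B^\eta)^\omega$, and let $b_v\in\B^\eta$ be the truth value of ``$v$ witnesses $A\in\cF_{\rm ed}$''. It is a meet of finite joins of coordinates of $A$. Hence $\rho_i(b_v)\le\|\rho_iA\|$, and (S2) gives $b_v\le\Lambda_\eta\,\|\rho_iA\|$. Now take the join over $v$.

(b) Put $\A^\eta=\A\cap\B^\eta$. We define homomorphisms $h_\eta:(\A^\eta)^\omega\to\A^\eta$ by recursion. Let $h_0(A)=\tv{A\in U_0}$, where $U_0$ is any $\A^0$-name of a free ultrafilter. For $\eta>0$ let
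\[h_\eta(A)=\Lambda_\eta\,h_{\zeta_i}(\rho_iA),\]
with the value $0$ used for $\zeta_i\ge\eta$. By (S3) this is defined and lies in $\A^\eta$.

By induction and (S1), $h_\eta$ is a homomorphism that extends the earlier ones. By (S2), it sends the constant sequence $b$ to $b$. It sends finite ground model sets to $0$. So $\bigcup_\eta h_\eta$ is the map $A\mapsto\tv{A\in U}$ for an $\A$-name $U$ of a free ultrafilter. The recursion equation says that $(\cA,U)$ is adapted.
\end{proof}

\begin{lemma}\label{descent}
Let $(\cA,\cF)$ be adapted, $A\in\cA$, $0<b\le\|A\|$ and $\zeta<\kappa$. Then some finite composition $\pi$ of maps $\rho_i$ with $\zeta_i\ge\zeta$ is a retraction onto $\B^\zeta$ and satisfies $\pi(b)\wedge\|\pi A\|\ne0$.
\end{lemma}

\begin{proof}
Choose $\eta>\zeta$ with $b\in\B^\eta$ and $A\in(\B^\eta)^\omega$. Then $b\le\Lambda_\eta(\rho_i(b)\wedge\|\rho_iA\|)$. So there is an $i$ with $\zeta\le\zeta_i<\eta$ and $b_1:=\rho_i(b)\wedge\|\rho_iA\|\ne0$. If $\zeta_i>\zeta$, repeat the argument with $b_1$, $\rho_iA$ and $\zeta_i$ in place of $b$, $A$ and $\eta$. The levels decrease, so we reach $\zeta$ after finitely many steps.
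\end{proof}

Taking $\cA=\{\omega\}$, we see that every $b\ne0$ has such a $\pi$ with $\pi(b)\ne0$.

\begin{lemma}\label{unbounded}
Let $(\cA,\cF)$ be adapted to a system on $\B$, and $\B'=\B*\M(\cA,\cF)$. Let $\B'^\eta$ be the complete subalgebra generated by $\B^\eta$ and the generic real $m$.
\begin{enumerate}[\rm(a)]
\item This chain continues $(\B^\eta)$ from $0$.
\item If the side chain is continued to $\B'$, then the system extends to $\B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\B^\omega$ and $s,t\in2^{<\omega}$, let
\[A(s,t)=\bigwedge\{A(n):|s|\le n<|t|,\ t(n)=1\}\]
if $s\subseteq t$, and $A(s,t)=0$ otherwise. Put $[s,A]=\lim_tA(s,t)$. This is the truth value of ``$s\subseteq m$ and $m^{-1}\{1\}\smallsetminus|s|\subseteq A$''. For $A\in\cA$ and $0<b\le\|A\|$, the element $b\wedge[s,A]$ represents the condition $(b,(s,A))$. These elements are dense in $\B'$. Two of them can be compatible only if their stems are comparable, and for $s\subseteq s'$,
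\begin{equation}\label{compat}
b\wedge[s,A]\wedge b'\wedge[s',A']\ne0\iff b\wedge b'\wedge A(s,s')\ne0.
\end{equation}
Let $D^\zeta$ be the set of these elements with $b\in\B^\zeta$ and $A\in\cA\cap(\B^\zeta)^\omega$.

(a) Given $b\wedge[s,A]$ and $\zeta$, take $\pi$ from Lemma \ref{descent}. The right side of \eqref{compat} is a finite Boolean expression, and $\pi$ is a homomorphism fixing $\B^\zeta$. Therefore
\[\pi(b)\wedge\|\pi A\|\wedge[s,\pi A]\in D^\zeta\]
is a reduction of $b\wedge[s,A]$. By Lemma \ref{red}, $\B'^\zeta$ consists of the joins of subsets of $D^\zeta$. By the ccc, these algebras have union $\B'$. Condition $(\beta)$ is clear from the definition of $\B'^\zeta$.

For $(\alpha)$, let $u\in\B'^\zeta$, and let $a$ be the largest element of $\B^\zeta$ below $u_t$. If $a\ne u_t$, there are $A\in\cA$ and $0<b\le\|A\|\wedge\neg a$ with $b\wedge[t,A]\le u$. By Lemma \ref{red}, the reduction above also lies below $u$. So $\pi(b)\wedge\|\pi A\|$ is a nonzero element of $\B^\zeta$ below both $u_t$ and $\neg a$, a contradiction.

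(b) Take the maps from Lemma \ref{step}. We check (S2) for $u=b\wedge[s,A]\in D^\eta$. Since $u_t\ge b\wedge A(s,t)$, we have $\rho'_i(u)\ge\rho_i(b)\wedge[s,\rho_iA]$. Since $\rho_iA\in\cA$, it follows that
\[(\rho'_iu)_t\ge\rho_i\bigl(b\wedge A(s,t)\bigr)\wedge\|\rho_iA\|.\]
By (S2) and adaptedness, $\Lambda_\eta\,(\rho'_iu)_t\ge b\wedge A(s,t)$. Taking $\lim_t$ gives $\Lambda'_\eta\,\rho'_i(u)\ge u$.
\end{proof}

\subsection{Limit stages}

Let $(\B_\sigma)_{\sigma<\delta}$ be an FS ccc iteration with direct limit $\B_\delta$. Suppose that the $\B_\sigma$ carry $\kappa$-systems that extend each other. Let $\B_\delta^\eta$ be the complete subalgebra generated by $\bigcup_\sigma\B_\sigma^\eta$, and define $\B_\delta[\xi]$ likewise. For $u\in\B_\delta$, let $u_\sigma$ be the largest element of $\B_\sigma$ below $u$.

\begin{lemma}\label{limit}
\begin{enumerate}[\rm(a)]
\item $(\B_\delta^\eta)$ is a chain on $\B_\delta$, and $u\in\B_\delta^\eta$ implies $u_\sigma\in\B_\sigma^\eta$.
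\item If the side chains are constant, or are the chains of another such sequence of systems, then the systems have a common extension to $\B_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0\ne b\in\B_\sigma$, and take a composition $\pi$ onto $\B_\sigma^\eta$ with $\pi(b)\ne0$. The same composition is a retraction onto $\B_{\sigma'}^\eta$ at every later stage $\sigma'$. So $\pi(b)$ is a reduction of $b$ in $\bigcup_{\sigma'}\B_{\sigma'}^\eta\smallsetminus\{0\}$. By Lemma \ref{red}, $b\le u\in\B_\delta^\eta$ implies $\pi(b)\le u$. As in Lemma \ref{unbounded}(a), this gives $u_\sigma\in\B_\sigma^\eta$. The union of the chain is $\B_\delta$ by the ccc.

(b) The maps
\[u\mapsto\bigvee_\sigma\rho_i^\sigma(u_\sigma),\qquad x\mapsto\bigvee_\sigma\Lambda^\sigma_\eta\,(x_i)_\sigma\]
are joins of increasing sequences of lower homomorphisms, so they are lower homomorphisms. They extend the earlier maps. By (a) and $u=\bigvee_\sigma u_\sigma$, the first is the identity on $\B_\delta^{\zeta_i}$, and the second satisfies (S1). By (a) for the side chain, both satisfy (S3). Take lifts. Then (S2) holds on the dense set $\bigcup_\sigma\B_\sigma^\eta$.
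\end{proof}

\section{Preserving splitting families with flips}\label{sec:flip}

This section is used only in Case (I). Let $\Gamma$ be the vector space over $\mathbb Z_2$ with basis $\{\gamma_{a,n}:a<\mu_\fr,\ n<\omega\}$. For $w\subseteq\mu_\fr$, let $\Gamma_w$ be spanned by the $\gamma_{a,n}$ with $a\in w$. When $\Gamma$ acts on $\B$ by automorphisms, we say that an element or a name \emph{has support $w$} if it is fixed by $\Gamma_{\mu_\fr\smallsetminus w}$.

\begin{definition}
An action of $\Gamma$ on a ccc algebra $\B$ is \emph{tame} if:
\begin{enumerate}[(F1)]
\item every $b\in\B$ has a support of size ${<}\mu_\fs$;
\item for all $b\ne0$ and $a<\mu_\fr$, we have $b\wedge\gamma_{a,n}(b)\ne0$ for all large $n$.
\end{enumerate}
\end{definition}

As $\mu_\fs$ is regular and uncountable, it is enough to check both conditions on a dense set. So tameness passes to direct limits of FS ccc iterations. Also, fewer than $\mu_\fs$ elements or names of reals have a common support of size ${<}\mu_\fs$.

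Let $Q$ name a preorder on an ordinal, and suppose that all values $\tv{q\le q'}$ have support $w$, where $|w|<\mu_\fs$. The \emph{symmetrization} of $Q$ is the FS product $\prod_{g\in\Gamma_w}g(Q)$. It has $Q$ as a factor. If $Q$ is forced to be $k$-Knaster with $k\ge2$, then so is the symmetrization.

\begin{lemma}\label{tame}
A tame action on $\B$ extends to a tame action on $\B*Q$ in each of the following cases, provided that $\B*Q$ is ccc.
\begin{enumerate}[\rm(a)]
\item $Q$ is a ground model poset, on which $\Gamma$ acts trivially.
\item $Q$ adds Cohen reals $z_a\in2^\omega$ for $a<\mu_\fr$, and $\gamma_{a,n}$ flips $z_a(l)$ for all $l\ge n$.
\item $Q$ is a poset of reals covered by linked sets $Q^l$ $(l<\omega)$, and for each $\gamma\in\Gamma$ it is forced that $\gamma(Q)=Q$, as posets, and $\gamma(Q^l)=Q^l$.
\item $Q$ is a symmetrization.
\end{enumerate}
\end{lemma}

\begin{proof}
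In (a) and (b), each condition of $Q$ has finite support and is fixed by $\gamma_{a,n}$ for large $n$.

In (c), put $\gamma(b,\dot q)=(\gamma b,\gamma\dot q)$. Since $\dot q$ names a real, (F1) holds. We may assume $b\Vdash\dot q\in Q^l$. Then $b\wedge\gamma b$ forces $\dot q,\gamma\dot q\in Q^l$, which gives (F2).

In (d), conditions of $Q$ are finite partial functions $f$ from $\Gamma_w$ to the ordinals. Let $\Gamma_w$ act on them by translating their domains, and let $\Gamma_{\mu_\fr\smallsetminus w}$ act trivially. Then $\gamma\tv{f\le f'}=\tv{\gamma f\le\gamma f'}$, so $(b,f)\mapsto(\gamma b,\gamma f)$ is an automorphism. Each $f$ has support $w$. If $a\notin w$, then $\gamma_{a,n}f=f$. If $a\in w$, then $f$ and $\gamma_{a,n}f$ have disjoint domains for large $n$. In both cases (F2) follows.
\end{proof}

\begin{lemma}\label{split}
Suppose that a tame action on $\B$ acts on Cohen reals $z_a$ as in Lemma \ref{tame}(b). If a name $y$ of an infinite set has support $w$ and $a\notin w$, then $z_a^{-1}\{1\}$ is forced to split $y$.
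\end{lemma}

\begin{proof}
Otherwise some $b\ne0$ forces that $z_a$ has the constant value $e$ on $y\smallsetminus l$. Choose $n\ge l$ with $b\wedge\gamma_{a,n}(b)\ne0$. As $\gamma_{a,n}$ fixes $y$, the condition $\gamma_{a,n}(b)$ forces that $z_a$ has the constant value $1-e$ on $y\smallsetminus n$. This is a contradiction.
\end{proof}

\section{The construction for the left side}\label{sec:left}

From now on we work under the hypotheses of the Main Theorem. Let $\lambda_0=\mu_9^+$, let $\lambda_{j+1}=\lambda_j^+$ for $j<10$, and put $\nu=\lambda_4$. Let
\[j(1)=1,\quad j(2)=3,\quad j(3)=5,\quad j(\mathrm{sp})=7,\quad j(4)=9.\]

\begin{theorem}\label{left}
There is a ccc algebra $\B$, adding Cohen reals $c_\sigma$ $(\sigma<\lambda_9)$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $\LCU_i(\B,\lambda_{j(i)})$ and $\LCU_i(\B,\lambda_{j(i)+1})$ hold for $i\in\{1,2,3,4,\mathrm{sp}\}$.
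\item $\B$ forces $\fb_i\ge\lambda_{j(i)}$ for $i\in\{1,2,3,4\}$.
\item $\B$ forces $\fm_{k-1}=\aleph_1$, $\fm_k=\mu_\fm$ and $\fp\ge\mu_0$.
\item In Case {\rm(I)}, $\B$ has a tame action with reals $z_a$ as in Lemma \ref{split}. For every $w\in[\mu_\fr]^{<\mu_\fs}$ and every set of at most $\lambda_4$ names with support $w$, some infinite set is forced to be split by none of them.
\item In Case {\rm(II)}, $\B$ forces $\fs\ge\lambda_6$. Moreover, there is a $\lambda_5$-chain $(\B[\xi])$ on $\B$ such that, for every $\xi$ and every set of at most $\lambda_6$ many $\B[\xi]$-names, some infinite set is forced to be split by none of them.
\end{enumerate}
\end{theorem}

\subsection{The iteration}

We build an FS iteration $(\B_\sigma)_{\sigma\le\lambda_{10}}$, with $\B_0$ trivial and
\[\B_{\sigma+1}=\B_\sigma*(C\times C'\times Q_\sigma),\]
where $C'$ is a second copy of $C$. We put $\B=\B_{\lambda_{10}}$. Along with the iteration we build a $\lambda_j$-system, called \emph{system $(j,e)$}, for each of the pairs
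\[(5,0),\ (6,0),\ (7,0),\ (7,1),\ (8,0),\ (8,1).\]
The chain of system $(5,0)$ is denoted by $(\B_\sigma[\xi])$, and it is the side chain of system $(6,0)$. All other side chains are constant. In Case (I) we also build a tame action.

For $\sigma<\lambda_9$, $Q_\sigma$ is Cohen forcing and adds $c_\sigma$. In Case (I), $Q_{\lambda_9}$ adds the $z_a$. At the other stages, a bookkeeping function provides one of the following tasks, in which $X$ is a set of $\B_\sigma$-names.

\begin{enumerate}[(T1)]
\item $X$ consists of at most $\lambda_0$ names of functions. Then $Q_\sigma$ is localization forcing over $X$. Its conditions are pairs $(s,F)$ with $s\in\prod_{n<|s|}[\omega]^{\le n}$, $F\subseteq X$ and $|F|\le|s|$. Extensions enlarge $s$ and $F$, and capture the members of $F$ at the new coordinates.
\item $X$ consists of at most $\lambda_2$ names of Borel sets. Then $Q_\sigma$ is the subalgebra of the random algebra generated by $X$ and the clopen sets.
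\item $X$ consists of at most $\lambda_4$ names of functions. Then $Q_\sigma$ is Hechler forcing with finite subsets of $X$ as side conditions.
\item $X$ consists of at most $\lambda_8$ names of functions. Choose $\cA$ of size ${\le}\lambda_8$ that contains $\omega\times\omega$, the complements of the columns, and the complements of the graphs of the members of $X$. Make it closed under finite intersections and the retractions of all six systems. Let $Q_\sigma=\M(\cA,\cF_{\rm ed})$.
\item $Q_\sigma$ is a given name for a $k$-Knaster preorder on an ordinal below $\mu_\fm$, or for a $\sigma$-centered preorder on an ordinal below $\mu_0$. (Here $1$-Knaster means ccc.)
\end{enumerate}
In the remaining tasks, $X$ consists of names of subsets of $\omega$. In Case (II) there are two more:
\begin{enumerate}[(T1)]\setcounter{enumi}{5}
\item $|X|\le\lambda_5$. Choose a subalgebra $\cA\supseteq X$ of $\B_\sigma^\omega$, of size ${\le}\lambda_5$, that is closed under the retractions of system $(5,0)$. Take $U$ from Lemma \ref{adapted}(b) for this system, and let $Q_\sigma=\M(\cA,U)$.
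\item $|X|\le\lambda_6$ and $X\subseteq\B_\sigma[\xi]^\omega$ for a given $\xi<\lambda_5$. Choose a subalgebra $\cA\supseteq X$ of $\B_\sigma[\xi]^\omega$, of size ${\le}\lambda_6$, that is closed under the retractions of system $(6,0)$. This is possible by (S3). Take a $\B_\sigma[\xi]$-name $U$ from Lemma \ref{adapted}(b) for this system, and let $Q_\sigma=\M(\cA,U)$.
\end{enumerate}
In Case (I) there is instead one more:
\begin{enumerate}[(T1)]\setcounter{enumi}{7}
\item $|X|\le\lambda_4$, and all names in $X$ have a given support $w\in[\mu_\fr]^{<\mu_\fs}$. Let $\A$ be the complete subalgebra of all elements with support $w$. Let $U$ be an $\A$-name of a free ultrafilter, and $\cA$ the algebra generated by $X$. Present $\M(\cA,U)$ as an $\A$-name of a preorder on $\nu$, and let $Q_\sigma$ be its symmetrization.
\end{enumerate}

In Case (I) we also replace the poset in (T5) by its symmetrization, which exists because $\mu_0\le\mu_\fs$. We close $X$ in (T1)--(T3), and $\cA$ in (T4), under $\Gamma$. As $|\Gamma|=\mu_\fr<\lambda_0$, the bounds on the sizes are kept.

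The posets in (T1)--(T4) are $\sigma$-$n$-linked for every $n$, by the usual decompositions, whose definitions do not mention $X$ or $\cA$. So in Case (I) they fall under Lemma \ref{tame}(c), and that lemma extends the action through every step.

Each iterand has size at most $\lambda_8$. By GCH, $|\B_\sigma|\le\lambda_9$ for $\sigma<\lambda_{10}$. So the bookkeeping can treat every task concerning $\B$ at cofinally many stages.

\subsection{Extending the systems}

Limit stages are handled by Lemma \ref{limit}. Consider a successor stage. We give Cohen forcing the stems of Example \ref{stems}(3), with the $e$ of the system in question. The posets of (T4), (T6) and (T7) get the stems of Example \ref{stems}(2). Every other $Q_\sigma$ has size ${\le}\nu$; we present it as a preorder on $\nu$ and use Example \ref{stems}(1).

Call $Q_\sigma$ \emph{unbounded} for all systems in (T4), for system $(5,0)$ in (T6), and for system $(6,0)$ in (T7). In these situations it comes from an adapted pair.

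In every other situation, $Q_\sigma$ has some level $\eta_0$ in system $(j,e)$. For (T7) and system $(5,0)$, take $\eta_0=\xi$. Otherwise $Q_\sigma$ is determined by fewer than $\lambda_j$ elements of $\B_\sigma$, and these lie in one member of the chain. If $\sigma<\lambda_j$, we choose $\eta_0=\sigma+1$.

We extend system $(5,0)$ first.
\begin{itemize}
\item If $Q_\sigma$ is unbounded for it, add $C$ and $C'$ at level $0$ and apply Lemma \ref{unbounded}. Put $\xi_0=0$.
\item Otherwise apply Lemma \ref{bounded} to the poset $C'\times Q_\sigma$, with $C$ as the auxiliary forcing. Let $\xi_0$ be the level of $Q_\sigma$.
\end{itemize}
In both cases, the chain $(\B_{\sigma+1}[\xi])$ arises in three steps: we continue along $C$ from $0$, then along $C'$ from $\xi_0$, and then along $Q_\sigma$ from $\xi_0$.

For each of the other systems, first add $C$ at level $0$.
\begin{itemize}
\item If $Q_\sigma$ is unbounded for it, add $C'$ at level $0$ and apply Lemma \ref{unbounded}.
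\item Otherwise apply Lemma \ref{bounded} to $Q_\sigma$, with $C'$ as the auxiliary forcing.
\end{itemize}
For system $(6,0)$, the hypotheses on the side chain are exactly the three steps just described.

Let $\sigma<\lambda_j$. In system $(j,e)$, the real $c_\sigma$ is added at level $\sigma+1$. If $n$ is at least the length of the Cohen part of a stem $t$, then $\tv{c_\sigma(n)=e}_t=1$. As $F_i$ is finite, \eqref{choice} gives \eqref{kill}, and this persists in all extensions.

\subsection{Proof of Theorem \ref{left}}

(a) For $i=3$, apply Lemma \ref{lcu} to systems $(5,0)$ and $(6,0)$. For $i=\mathrm{sp}$ and $j\in\{7,8\}$, apply it to both $(j,0)$ and $(j,1)$. It shows that for every $y$ and all large $\eta<\lambda_j$, neither $c_\eta^{-1}\{0\}$ nor $c_\eta^{-1}\{1\}$ almost contains $y$.

For $i=1,2,4$, move the reals $c_\sigma$ to the front of the iteration, and regard all FS products as iterations of their factors. Then every iterand has size ${\le}\lambda_0$, or is $\sigma$-centered, or is a subalgebra of the random algebra of size ${\le}\lambda_2$. All have size ${\le}\lambda_8$. So Fact \ref{good} gives everything except $\LCU_4(\B,\lambda_{10})$. That is witnessed by Cohen reals added at cofinally many stages.

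(b) For $i=1,2,3$ this is the usual effect of (T1)--(T3); see \cite{BJ}. In (T4), the generic set is infinite and has finite intersection with every column. So the functions whose graph is almost disjoint from it form a meager set, and this set contains $X$.

(d) and (e) follow from (T8), and from (T6) and (T7), respectively.

(c) We follow \cite[\S4]{GKMS1}, which builds on work of Todor\v cevi\'c and Barnett. Say that a poset is $(\mu,n)$-Knaster if every $\mu$-sequence of conditions has an $n$-linked subsequence of length $\mu$. For regular uncountable $\mu$ and $n\ge2$, this property is preserved by FS iterations. Our iterands are $(\mu_\fm,n)$-Knaster for every $n$, and if $k\ge2$ they are $k$-Knaster.

A $k$-Knaster poset of the final model that lies in $V^{\B_\sigma}$ is already $k$-Knaster there. For $k=1$ this is clear, and for $k\ge2$ it holds because the quotient is $k$-Knaster. So (T5) gives $\fm_k\ge\mu_\fm$. By Bell's theorem it also gives $\fp\ge\mu_0$.

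For the upper bounds, we claim: if $n\ge2$, $\mu\le\mu_\fm$ is regular uncountable, and all iterands are $(\mu,n+1)$-Knaster, then $\B$ forces $\fm_n\le\mu$. View the first $\mu$ Cohen reals as a set $X\subseteq(n+1)^\omega$. Call $Y\subseteq X$ \emph{thin} if no node has all its $n+1$ immediate successors extended by members of $Y$. The finite thin sets form a $\sigma$-$n$-linked poset. If $\fm_n>\mu$, then Martin's axiom for its countable FS power covers $X$ by countably many thin sets. One of them, $Y$, has size $\mu$.

In $V[X]$, choose for $\mu$ many $x\in X$ a condition of the quotient forcing $x\in\dot Y$, below a condition forcing that $\dot Y$ is thin. Pass to an $(n+1)$-linked subfamily of size $\mu$. The corresponding set of Cohen reals is uncountable and belongs to $V[X]$, so it is somewhere dense. Hence some $n+1$ of its members form a set that is not thin. A common extension of their conditions gives a contradiction, and the claim follows.

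With $\mu=\mu_\fm$ and $n=\max\{k,2\}$, the claim gives $\fm_k\le\mu_\fm$. For $k\ge3$, it gives $\fm_{k-1}=\aleph_1$ with $\mu=\aleph_1$. For $k=2$, the real $c_0$ adds a Suslin tree (Shelah; see \cite{BJ}), and the Knaster quotient preserves it. So $\fm_1=\aleph_1$. \qed

\section{Fifteen values}\label{sec:15}

We now apply the methods of \cite{GKMS2} and \cite{GKMS1} to $\B$. We give the details because Theorem \ref{left}(d) and (e) do not have the form used there. We quote two results.

\begin{fact}[{\cite[Cor.~3.5]{GKMS1}}]\label{mlike}
Let $\kappa$ be regular uncountable, and let $\mathfrak x$ be $\fp$ or some $\fm_l$. The value $\min\{\mathfrak x,\kappa\}$ is not changed by ${<}\kappa$-distributive forcing. If a ccc algebra $\B$ forces a value for it, and $M\preceq H(\chi)$ is ${<}\kappa$-closed with $\B\in M$, then $\B\cap M$ forces the same value.
\end{fact}

\begin{fact}[{\cite[Thm.~2]{Blass89}}]\label{groupwise}
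Let $\kappa$ be regular uncountable. If the set of reals is the union of a strictly increasing $\kappa$-sequence of sets of reals of inner models, then $\fg\le\kappa$.
\end{fact}

Define $\theta_0,\dots,\theta_{10}$ by the table
\[
\begin{array}{c|ccccccccccc}
j&0&1&2&3&4&5&6&7&8&9&10\\\hline
\theta_j&\mu_0&\mu_1&\mu_8&\mu_2&\mu_7&\mu_3&\mu_6&\mu_\fs&\mu_\fr&\mu_4&\mu_5
\end{array}
\]
except that in Case (I) we put $\theta_7=\mu_4$ and $\theta_8=\mu_5$. For odd $j$ we have
\begin{equation}\label{minmax}
\min_{l\ge j}\theta_l=\theta_j\quad\text{and}\quad\max_{l\ge j}\theta_l=\theta_{j+1}.
\end{equation}

Fix a large regular $\chi$ and a well-order of $H(\chi)$, which is part of the language. For $j=10,9,\dots,0$, in this order, choose increasing sequences $(N_{j,\alpha})_{\alpha<\theta_j}$ of elementary submodels of $H(\chi)$ such that:
\begin{itemize}
\item $N_{j,\alpha}$ contains as elements the cardinals and objects of Section \ref{sec:left}, the sequences chosen for all $l>j$, and $(N_{j,\beta})_{\beta<\alpha}$;
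\item for $j\ge1$, $N_{j,\alpha}$ has size $\lambda_{j-1}$, includes $\lambda_{j-1}$, and is ${<}\lambda_{j-1}$-closed;
\item $N_{0,\alpha}$ has size $\mu_9$, includes $\mu_9$, and is ${<}\mu_0$-closed.
\end{itemize}
Put $N_j=\bigcup_\alpha N_{j,\alpha}$ and $M=\bigcap_jN_j$. Then $M$ is a ${<}\mu_0$-closed elementary submodel of size $\mu_9$ that includes $\mu_9$. So $\B\cap M$ is a complete subalgebra of $\B$, and its names of reals are exactly the $\B$-names of reals that belong to $M$.

\begin{lemma}\label{models}
Let $1\le j\le10$.
\begin{enumerate}[\rm(a)]
\item $\lambda_j\cap M$ has cofinality $\theta_j$.
\item There is a family $\mathcal X_j\subseteq M$ of at most $\max_{l\ge j}\theta_l$ sets, each of size ${\le}\lambda_{j-1}$, such that every subset of $M$ of size ${<}\min_{l\ge j}\theta_l$ is included in one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ordinals $\sup(\lambda_j\cap N_{j,\alpha})$ are strictly increasing and cofinal in $\lambda_j\cap N_j$. They belong to $N_l$ for $l>j$ because $\lambda_j\subseteq N_l$, and for $l\le j$ by definability.

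(b) For $f\in\prod_{l\ge j}\theta_l$ put $X_f=\bigcap_{l\ge j}N_{l,f(l)}$. This set belongs to $N_l$ for $l>j$ by closure, and for $l\le j$ by definability. Since the $\theta_l$ are regular, the sets $X_f$ are as required.
\end{proof}

\begin{theorem}\label{sub}
$\B\cap M$ forces the conclusion of the Main Theorem, with $\fp=\mu_0$ in place of $\fp=\mu_\fp$.
\end{theorem}

\begin{proof}
Suppose that $(x_\eta)_{\eta<\lambda_j}\in M$ witnesses $\LCU_i(\B,\lambda_j)$. By elementarity, its restriction to a cofinal subset of $\lambda_j\cap M$ witnesses $\LCU_i(\B\cap M,\theta_j)$. So Theorem \ref{left}(a) gives
\begin{equation}\label{half}
\fb_i\le\theta_{j(i)}\quad\text{and}\quad\fd_i\ge\theta_{j(i)+1}\qquad(i=1,2,3,4,\mathrm{sp}).
\end{equation}

\emph{Cicho\'n's diagram.} Let $i\in\{1,2,3,4\}$. By Theorem \ref{left}(b) and elementarity, for every $X\in\mathcal X_{j(i)}$ there is a name $y_X\in M$ that is forced to be $\sqsubset_i$-above all names of reals in $X$. By Lemma \ref{models}(b) and \eqref{minmax}, the $y_X$ show that the inequalities in \eqref{half} are equalities. We have $\fc=\mu_9$, because $|M|^{\aleph_0}=\mu_9$ and $c_\sigma\in M$ for $\sigma<\mu_9$.

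\emph{$\fs$ and $\fr$ in Case (I).} Every name of a real has a support of size ${<}\mu_\fs$. By Lemma \ref{split}, the $z_a$ with $a<\mu_\fs$ give a splitting family, and any fewer than $\mu_\fr$ infinite sets are split by a single $z_a$ with $a<\mu_\fr$. So $\fs\le\mu_\fs$ and $\fr\ge\mu_\fr$.

By GCH, $[\mu_\fr]^{<\mu_\fs}$ has size $\mu_\fr$, so it is included in $M$. For $w$ in this set and $X\in\mathcal X_5$, Theorem \ref{left}(d) gives a name $y_{w,X}\in M$ of an infinite set that is split by no name in $X$ with support $w$. Any fewer than $\mu_\fs\le\mu_3$ names in $M$ have a common such support and lie in a single $X$. So $\fs\ge\mu_\fs$, and $\fr\le\mu_\fr\cdot\mu_6=\mu_\fr$.

\emph{$\fs$ and $\fr$ in Case (II).} By \eqref{half}, $\fs\le\mu_\fs$ and $\fr\ge\mu_\fr$. As $\B$ forces $\fs\ge\lambda_6$, each $X\in\mathcal X_6$ has a name in $M$ for an infinite set that is split by no name in $X$. Therefore $\fs\ge\min_{l\ge6}\theta_l=\mu_\fs$.

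Let $Z\subseteq\lambda_5\cap M$ be cofinal of size $\mu_3$. For $\xi\in Z$ and $X\in\mathcal X_7$, Theorem \ref{left}(e) gives a name $y_{\xi,X}\in M$ of an infinite set that is split by no $\B[\xi]$-name in $X$. By elementarity, every name of a real in $M$ is a $\B[\xi]$-name for some $\xi\in Z$, and it lies in some $X\in\mathcal X_7$. Therefore $\fr\le\mu_3\cdot\max_{l\ge7}\theta_l=\mu_\fr$.

\emph{The small characteristics.} For $\alpha<\mu_0$ let $\A_\alpha=\B\cap N_{0,\alpha}\cap\bigcap_{j\ge1}N_j$. These are increasing complete subalgebras, and every real of $V^{\B\cap M}$ appears in some $V^{\A_\alpha}$. There are only $\mu_9$ many $\A_\alpha$-names of reals. So by the ccc, some $c_\sigma$ with $\sigma<\lambda_0$ is forced to be outside $V^{\A_\alpha}$. The least such $\sigma$ belongs to $N_{0,\alpha+1}$, and then $c_\sigma\in V^{\A_{\alpha+1}}$. By Fact \ref{groupwise}, $\fg\le\mu_0$.

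Now Theorem \ref{left}(c), Fact \ref{mlike} with $\kappa=\mu_0$, and Fact \ref{basic} give $\fp=\fh=\fg=\mu_0$, $\fm_{k-1}=\aleph_1$ and $\fm_k=\fm_\omega=\mu_\fm$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
As in \cite[\S7]{GKMS1}, we force with $(\B\cap M)\times S$, where $S$ is the ground model tree $\mu_\fp^{<\mu_\fp}$. Let $W=V^{\B\cap M}$. The poset $S$ has size $\mu_\fp$, and by Easton's lemma it is ${<}\mu_\fp$-distributive in $W$. So it preserves cofinalities and adds no reals. Every new set of reals has size at least $\mu_\fp$, and is covered by a set in $W$ of the same size. Hence the values in (a) and (c) do not change. Fact \ref{groupwise} still gives $\fg\le\mu_0$.

By Fact \ref{mlike}, $\fp\ge\mu_\fp$. In $W$, use $\fp\ge\mu_\fp$ to choose infinite sets $a_s$ $(s\in S)$ that are $\subseteq^*$-decreasing along branches and almost disjoint for incomparable nodes. A pseudo-intersection of the sets along the generic branch would belong to $W$ and would define that branch. So $\fp=\mu_\fp$. The values of the $\fm_l$ now follow from Facts \ref{mlike} and \ref{basic}.

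It remains to show $\fh\ge\mu_0$, which is clear if $\mu_\fp=\mu_0$. Otherwise, let $\dot D_\alpha$ be fewer than $\mu_0$ many $S$-names of dense open subsets of $[\omega]^{\aleph_0}$. In $W$, the sets
\[\{x:\exists s'\le s\ \ s'\Vdash x\in\dot D_\alpha\}\qquad(s\in S)\]
are dense open, and there are fewer than $\fh^W=\mu_0$ of them. Any element of their intersection is forced to lie in every $\dot D_\alpha$.
\end{proof}

\section{Discussion}\label{sec:disc}

\begin{question}
Is Case {\rm(I)} of the Main Theorem true for $k=1$?
\end{question}

Flips cannot give this. By work of Todor\v cevi\'c \cite{Tod}, $\fm>\aleph_1$ implies that some free ultrafilter on $\omega$ is definable from a subset of $\omega_1$. Under a tame action with $\mu_\fs>\aleph_1$, a name for this parameter would have a support $w$ of size ${<}\mu_\fs$. For $a\notin w$, condition (F2) would then prevent the ultrafilter from deciding $z_a$.

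\begin{question}
Which positions of $\fs$ and $\fr$ are possible in the order of \cite{KST}, where $\fb<\cov(\cN)$?
\end{question}

Proposition \ref{zfc} applies to that order as well. Our construction does not, because partial random forcing would have to be an iterand of unbounded level, and Lemma \ref{unbounded} does not cover it.

\begin{question}
Does ZFC prove that $\fs<\fb$ implies $\fd\le\fr$?
\end{question}

A positive answer would remove the extra assumption from Corollary \ref{optimal}.

\begin{thebibliography}{GKMS3}

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[BD]{BD} J. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic 50 (1985), 94--101.

\bibitem[Bl1]{Blass89} A. Blass, \emph{Applications of superperfect forcing and its relatives}, in: Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 18--40.

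\bibitem[Bl2]{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[BM]{BM} A. Blass and H. Mildenberger, \emph{On the cofinality of ultrapowers}, J. Symbolic Logic 64 (1999), 727--736.

\bibitem[BlS]{BS} A. Blass and S. Shelah, \emph{Ultrafilters with small generating sets}, Israel J. Math. 65 (1989), 259--271.

\bibitem[BF]{BF} J. Brendle and V. Fischer, \emph{Mad families, splitting families and large continuum}, J. Symbolic Logic 76 (2011), 198--208.

\bibitem[BrS]{BrS} J. Brendle and S. Shelah, \emph{Ultrafilters on $\omega$---their ideals and their cardinal characteristics}, Trans. Amer. Math. Soc. 351 (1999), 2643--2674.

\bibitem[CRS]{CRS} M. A. Cardona, M. Repick\'y and S. Shelah, \emph{Adding the constant evasion and constant prediction numbers to Cicho\'n's maximum}, arXiv:2503.24185.

\bibitem[CGMY]{CGMY} A. Cie\'slak, T. Gappo, A. Mart\'inez-Celis and T. Yamazoe, \emph{Cardinal invariants of idealized Miller null sets}, arXiv:2601.07428.

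\bibitem[GKMS1]{GKMS1} M. Goldstern, J. Kellner, D. A. Mej\'ia and S. Shelah, \emph{Controlling cardinal characteristics without adding reals}, J. Math. Log. 21 (2021); arXiv:2006.09826.

\bibitem[GKMS2]{GKMS2} M. Goldstern, J. Kellner, D. A. Mej\'ia and S. Shelah, \emph{Cicho\'n's maximum without large cardinals}, J. Eur. Math. Soc. 24 (2022), 3951--3967.

\bibitem[GKMS3]{GKMS3} M. Goldstern, J. Kellner, D. A. Mej\'ia and S. Shelah, \emph{Preservation of splitting families and cardinal characteristics of the continuum}, Israel J. Math. 246 (2021); arXiv:2007.13500.

\bibitem[GKS]{GKS} M. Goldstern, J. Kellner and S. Shelah, \emph{Cicho\'n's maximum}, Ann. of Math. 190 (2019), 113--143.

\bibitem[GMS]{GMS} M. Goldstern, D. A. Mej\'ia and S. Shelah, \emph{The left side of Cicho\'n's diagram}, Proc. Amer. Math. Soc. 144 (2016), 4025--4042.

\bibitem[JS]{JS} H. Judah and S. Shelah, \emph{Souslin forcing}, J. Symbolic Logic 53 (1988), 1188--1207.

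\bibitem[KST]{KST} J. Kellner, S. Shelah and A. T\u anasie, \emph{Another ordering of the ten cardinal characteristics in Cicho\'n's diagram}, Comment. Math. Univ. Carolin. 60 (2019), 61--95.

\bibitem[To]{Tod} S. Todor\v cevi\'c, \emph{Walks on countable ordinals and selective ultrafilters}, Bull. Acad. Serbe Sci. Arts, Cl. Sci. Math. Nat., Sci. Math. 35 (2010).

\end{thebibliography}

\end{document}
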